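\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\filtord}{\operatorname{filt-ord}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the mass formula for unit filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pagano classified the filtered groups of principal units of $p$-adic fields containing $\zeta_p$ by jump sets. Using a Markov process, he proved that the Serre mass of the fields with a given jump set is the Haar measure of an orbit in a free filtered module. We give a direct proof. Weierstrass preparation turns a vector of the module into an Eisenstein polynomial, and the vector is then the relation presenting the principal units of the resulting field. This map preserves measure, because the preimage of every ball is a coset of a subgroup of known index. The classification is reproved along the way.
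\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a short and self-contained proof of the mass formula of Pagano \cite[Theorems 1.7 and 1.8]{Pagano}, for all primes and all degrees. We begin with the question that the formula answers. We then state the answer and the result from which we deduce it.

\subsection{The question}
Fix a prime $p$ and positive integers $f,n$, and put $q=p^f$ and $e=(p-1)n$. Let $\zeta$ be a primitive $p$-th root of unity, and let $E$ be the unramified extension of $\Q_p(\zeta)$ of degree $f$. Its ring of integers $O$ has uniformizer $\lambda=\zeta-1$ and residue field $\F_q$.

Throughout, $K$ is a totally ramified extension of $E$ of degree $n$, with normalized valuation $\ord_K$, ring of integers $O_K$ and maximal ideal $\m$. Thus $\ord_K\lambda=n$ and $\ord_Kp=e$. Every finite extension of $\Q_p(\zeta)$ arises in this way for some $f$ and $n$.

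By a \emph{filtered module} we mean a $\Z_p$-module $N$ with a chain of submodules $N=N_1\supseteq N_2\supseteq\cdots$. Isomorphisms must identify the chains term by term, and a quotient carries the image of the chain. The groups $U_k=1+\m^k$ form a filtered module $U_\bullet(K)$. If $d$ is the valuation of the different of $K/E$, then Serre's \emph{mass} of $K$ is
\[
\mu(K)=\frac{1}{q^{\,d-n+1}\,|\Aut_E(K)|}.
\]
The masses of the $E$-isomorphism classes add up to $1$, see \cite{Serre}.

\medskip
\noindent\textbf{Question.} If $K$ is drawn according to $\mu$, how is the isomorphism class of $U_\bullet(K)$ distributed?

\subsection{Jump sets and the answer}
Put $\rho(i)=\min(pi,i+e)$, so that $\rho(n)=pn$. The positive integers outside the image of $\rho$ form the set
\[
T=\{i:1\leq i<pn,\ p\nmid i\},
\]
which has $e$ elements. A \emph{jump set} (an extended jump set, in the terminology of \cite{Pagano}) is a pair $(I,\beta)$, where $I\subseteq T\cup\{pn\}$ and $\beta:I\to\Z_{\geq1}$ is a strictly decreasing function such that $\rho^{\beta(i)}(i)$ is strictly increasing in $i$. It is \emph{admissible} if $I\neq\emptyset$ and $\rho^{\beta(i)}(i)=pn$ for $i=\min I$.

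Let $M$ be the free $\Z_p$-module with basis $b_s$, where $s$ runs through $(T\times\{1,\dots,f\})\cup\{(pn,1)\}$. Write $i_s$ for the first entry of $s$. The \emph{weight} of $v=\sum v_sb_s$ is
\[
w(v)=\min_{v_s\neq0}\rho^{\ord_pv_s}(i_s),\qquad w(0)=\infty .
\]
It satisfies $w(pv)=\rho(w(v))$, and we filter $M$ by $M_k=\{v:w(v)\geq k\}$. This is the module $M_\rho^{f-1}\oplus M_\rho^*$ of \cite{Pagano}. The word \emph{orbit} always refers to its group of filtered automorphisms. For a jump set put
\[
v_{(I,\beta)}=\sum_{i\in I}p^{\beta(i)}b_{i,1}.
\]
The next two statements give meaning to the two sides of the mass formula; compare \cite[Theorems 1.4--1.6]{Pagano}.

\begin{theorem}\label{orbits}
The orbit of a vector $v\in pM$ contains $v_{(I,\beta)}$ for exactly one jump set $(I,\beta)$, denoted by $\filtord(v)$. It is also the only jump set for which $M/\Z_pv\simeq M/\Z_pv_{(I,\beta)}$ as filtered modules.
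\end{theorem}

\begin{theorem}\label{fields}
For each $K$ there is exactly one jump set $(I_K,\beta_K)$ with $U_\bullet(K)\simeq M/\Z_pv_{(I_K,\beta_K)}$. The jump sets that occur are precisely the admissible ones.
\end{theorem}

Let $\Eis$ be the set of monic Eisenstein polynomials of degree $n$ over $E$. Let $\nu$ be Haar measure on their coefficients, scaled so that $\nu(\Eis)=1$. For $g\in\Eis$ put $K_g=E[x]/(g)$. Let $\mu_{\mathrm{Haar}}$ be Haar measure on $M$, scaled so that the orbits with admissible jump set have total measure $1$.

\begin{theorem}[Pagano's mass formula]\label{mass}
For every admissible jump set $(I,\beta)$ we have
\begin{align*}
\sum_{K:\,(I_K,\beta_K)=(I,\beta)}\mu(K)
&=\nu\big(\{g\in\Eis:(I_{K_g},\beta_{K_g})=(I,\beta)\}\big)\\
&=\mu_{\mathrm{Haar}}\big(\filtord^{-1}(I,\beta)\big),
\end{align*}
where the sum is over $E$-isomorphism classes.
\end{theorem}

The first equality is Serre's interpretation of his masses, and the content of the theorem is the second. We obtain it from a statement that does not mention jump sets. Give
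\[
V=\{v\in M:w(v)=n\}
\]
the Haar measure, scaled to total measure $1$.

\begin{theorem}\label{map}
There is a continuous surjection $V\to\Eis$, $v\mapsto g_v$, with the following properties.

\emph{(a)} For every $v\in V$ we have $U_\bullet(K_{g_v})\simeq M/\Z_p\,pv$ as filtered modules.

\emph{(b)} It pushes the measure on $V$ forward to $\nu$.
\end{theorem}

The idea is as follows. We write the usual generators of $U_1$ as polynomials in a variable $x$ that stands for a uniformizer. Their product with exponents $v$ is a power series $\Phi_v(x)$, and $g_v$ is the Weierstrass polynomial of $\Phi_v(x)-\zeta$. Given $g\in\Eis$ with root $\pi$, the polynomial $g_v$ is close to $g$ exactly when $\Phi_v(\pi)$ is close to $\zeta$. Since $v\mapsto\Phi_v(\pi)$ is a surjective homomorphism onto $U_1$, the probability of this event does not depend on $g$.

\subsection{Comparison with the literature}
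The only earlier proof of Theorem \ref{mass} known to us is that of \cite[Sections 7--9]{Pagano}. It compares each side with a Markov process, the shooting game. On the side of fields it follows the expansion of a unit one digit at a time, and it proceeds by induction through the fields $E(\zeta_{p^j})$ and their twists, treating separately the jump sets that contain $pn$. The proof below needs no process, no auxiliary base fields and no such case distinction.

Several ingredients come from \cite{Pagano}. Section \ref{sec:modules} condenses the orbit classification of \cite[Section 3.3]{Pagano}, where jump sets are obtained as sets of minimal points and recovered from weights modulo powers of $p$. Generators written as polynomials in $x$, common to all fields, appear in \cite[Section 9.1]{Pagano}. Closest to our argument is the proof of \cite[Theorem 5.4]{Pagano}, which realizes an admissible jump set with $pn\notin I$ by an Eisenstein factor of $\prod_{i\in I}(1+x^i)^{p^{\beta(i)-1}}-\zeta$. What we add is to make this construction for all vectors at once, and to observe that it preserves measure.

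As Pagano points out, the invariant $(I_K,\beta_K)$ goes back to Miki \cite{Miki}. It has since been computed in \cite{dBP} and tabulated in \cite{Families}. The generators of $U_1$ are due to Hensel; see \cite[Chapter I, Sections 5--6]{FV}. The balls that we use in $\Eis$ are those of Krasner's metric; see \cite{PR}. The results of \cite{Pagano} on characters and ramification polygons are not treated here.

No result of \cite{Pagano} is used in the proofs. Beyond the basic theory of Eisenstein polynomials, we use only Hensel's lemma, Weierstrass preparation, and the fact that $U_1$ is a finitely generated $\Z_p$-module of rank $[K:\Q_p]$.

\section{Jump sets and filtered modules}\label{sec:modules}
In this section we prove Theorem \ref{orbits}. Order $\Z^2$ componentwise. To each nonzero coordinate $v_s$ of a vector $v\in pM$ attach the point
\[
z_s=\big(\ord_pv_s,\ w(v_sb_s)\big)=\big(a,\rho^a(i_s)\big),\qquad a=\ord_pv_s\geq1.
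\]
Let $C(v)$ be the set of minimal elements among these points.

Since $\rho$ is injective, a point $(a,\rho^a(i))$ determines $i$. Two incomparable points can be written as $(a,\rho^a(i))$ and $(a',\rho^{a'}(i'))$ with $a>a'$ and $\rho^a(i)<\rho^{a'}(i')$. Then $\rho^a(i)<\rho^a(i')$, so $i<i'$. It follows that
\begin{equation}\label{corners}
C(v)=\{(\beta(i),\rho^{\beta(i)}(i)):i\in I\}
\end{equation}
for a unique jump set $(I,\beta)$. Conversely, for any jump set the points on the right are pairwise incomparable, so \eqref{corners} holds for $v=v_{(I,\beta)}$.

\begin{lemma}\label{reduce}
If \eqref{corners} holds, then $v$ lies in the orbit of $v_{(I,\beta)}$.
\end{lemma}
\begin{proof}
After permuting basis vectors of equal weight and scaling them by units, we may assume that $v_{i,1}=p^{\beta(i)}$ for all $i\in I$. For each of the other nonzero coordinates $v_s$ choose $\sigma(s)\in I$ with $z_s\geq z_{(\sigma(s),1)}$. Define a linear map $\eta:M\to M$ by
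\[
\eta(b_{i,1})=\sum_{s:\,\sigma(s)=i}p^{-\beta(i)}v_sb_s\qquad(i\in I),
\]
and by $\eta=0$ on the remaining basis vectors. The inequality $z_s\geq z_{(i,1)}$ says that $p^{-\beta(i)}v_sb_s$ lies in $M$ and has weight at least $i$. Hence $\eta(M_k)\subseteq M_k$ for all $k$. As $\eta^2=0$, the map $1+\eta$ is a filtered automorphism with inverse $1-\eta$. It sends $v_{(I,\beta)}$ to $v$.
\end{proof}

\begin{lemma}\label{recover}
The isomorphism class of the filtered module $N=M/\Z_pv$ determines $C(v)$.
\end{lemma}
\begin{proof}
For $a,k\geq0$ put $L=p^{a+1}M+M_{k+1}$. Then $N/(p^{a+1}N+N_{k+1})$ is the quotient of the finite group $M/L$ by the class of $v$. Its order therefore tells us whether $v\in L$. Membership in $L$ is tested coordinate by coordinate, and $v\notin L$ exactly when $z_s\leq(a,k)$ for some $s$. So $C(v)$ is the set of minimal pairs $(a,k)$ with $v\notin L$.
\end{proof}

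\begin{proof}[Proof of Theorem \ref{orbits}]
Vectors in the same orbit have isomorphic quotients. Hence Lemma \ref{reduce} gives existence in both assertions, and Lemma \ref{recover} gives uniqueness in both.
\end{proof}

A jump set is admissible exactly when $w(v_{(I,\beta)})=pn$. Weights are constant on orbits, and $w(pv)=\rho(w(v))$. Therefore
\begin{equation}\label{adm}
\{v\in pM:\filtord(v)\text{ is admissible}\}=pV.
\end{equation}

\section{A presentation of $U_1$}\label{sec:units}
We now present all the modules $U_\bullet(K)$ by a single formula. Choose $\omega_1,\dots,\omega_f\in O$ lifting an $\F_p$-basis of $\F_q$. The endomorphism $t\mapsto t^p-t$ of $\F_q$ has kernel $\F_p$, so its image has index $p$. Choose $\gamma\in O$ whose residue lies outside this image. The subgroup $1+(\lambda,x)$ of $O[[x]]^*$ is an abelian pro-$p$ group, so for $v\in M$ we may define
\[
\Phi_v(x)=(1+\gamma\lambda^p)^{v_{pn,1}}\prod_{i\in T}\prod_{j=1}^f(1+\omega_jx^i)^{v_{i,j}}\in O[[x]].
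\]
For any $K$ and any uniformizer $\pi$ of $K$ we get a continuous $\Z_p$-linear map
\[
\phi_\pi:M\to U_1,\qquad \phi_\pi(v)=\Phi_v(\pi).
\]

\begin{lemma}\label{onto}
We have $\phi_\pi(M_k)=U_k$ for all $k\geq1$.
\end{lemma}
\begin{proof}
For $y\in\m^k$ the binomial theorem gives
\begin{equation}\label{binom}
(1+y)^p\equiv1+py+y^p\pmod{\m^{\rho(k)+1}}.
\end{equation}
Thus $U_k^p\subseteq U_{\rho(k)}$. Since $\phi_\pi(b_s)\in U_{i_s}$, we get $\phi_\pi(M_k)\subseteq U_k$.

Consider the map $U_k/U_{k+1}\to U_{\rho(k)}/U_{\rho(k)+1}$ given by $p$-th powers. It is induced by $y\mapsto y^p$ for $k<n$ and by $y\mapsto py$ for $k>n$, and in both cases it is bijective. For $k=n$, taking $y=\lambda$ in \eqref{binom} shows that $p\lambda\equiv-\lambda^p\pmod{\m^{pn+1}}$. So the map is
\[
1+t\lambda\longmapsto1+(t^p-t)\lambda^p .
\]
As $K$ has residue field $\F_q$, the cokernel is generated by $1+\gamma\lambda^p=\phi_\pi(b_{pn,1})$.

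It follows by induction that $M_k$ maps onto $U_k/U_{k+1}$. For $k\in T$ the vectors $b_{k,j}$ suffice. Otherwise $k=\rho(l)$ with $l<k$, and we use $pM_l\subseteq M_k$, together with $b_{pn,1}$ if $l=n$. Since this holds for every $k$, the compact group $\phi_\pi(M_k)$ is dense in $U_k$, hence equal to it.
\end{proof}

\begin{lemma}\label{kernel}
If $\phi_\pi(v)=\zeta$, then $\phi_\pi$ induces a filtered isomorphism $M/\Z_p\,pv\simeq U_\bullet(K)$.
\end{lemma}
\begin{proof}
By Lemma \ref{onto} we only need to find the kernel. The ranks of $M$ and $U_1$ are $ef+1$ and $ef$, so the kernel is $\Z_pr$ for some $r$. As $\zeta^p=1$, we have $pv=cr$ with $c\in\Z_p$. If $p$ divided $c$, then $v=(c/p)r$ would lie in the kernel, whereas $\zeta\neq1$. So $c$ is a unit.
\end{proof}

\begin{lemma}\label{leading}
Suppose that $m=w(v)\leq n$, and write $\Phi_v=1+\sum_{i\geq0}c_ix^i$. Then
\[
c_0\in\lambda^2O,\qquad c_1,\dots,c_{m-1}\in\lambda O,\qquad c_m\in O^*.
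\]
Consequently, for every $K$ and $\pi$,
\begin{equation}\label{shell}
\phi_\pi^{-1}(U_n\setminus U_{n+1})=V.
\end{equation}
\end{lemma}
\begin{proof}
We have $c_0=(1+\gamma\lambda^p)^{v_{pn,1}}-1\in\lambda^pO\subseteq\lambda^2O$. Now reduce modulo $\lambda$. The first factor of $\Phi_v$ becomes $1$. If $i\in T$ and $v_{i,j}=p^at$ with $t\in\Z_p^*$, the corresponding factor becomes
\[
(1+\omega_j^{p^a}x^{p^ai})^t=1+t\,\omega_j^{p^a}x^{p^ai}+\text{higher terms}.
\]
Here $p^ai\geq\rho^a(i)\geq m$. Since $\rho(k)=pk$ for $k\leq n$, the equality $p^ai=m$ holds whenever $\rho^a(i)=m$. It therefore holds for at least one factor, because $w(v)=m<pn$. Moreover it determines $a$ and $i$, because $p\nmid i$. So $c_1,\dots,c_{m-1}$ vanish modulo $\lambda$, and $c_m$ reduces to a nontrivial $\F_p$-linear combination of $\omega_1^{p^a},\dots,\omega_f^{p^a}$, which is nonzero.

Substituting $x=\pi$ and using $\ord_K\lambda=n\geq m$, we find $\ord_K(\phi_\pi(v)-1)=w(v)$ whenever $w(v)\leq n$. If instead $w(v)>n$, then $\phi_\pi(v)\in U_{n+1}$ by Lemma \ref{onto}. This proves \eqref{shell}.
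\end{proof}

\section{The mass formula}\label{sec:mass}
We first describe the balls in $\Eis$. We then prove Theorem \ref{map} and deduce Theorems \ref{fields} and \ref{mass} from it.

\subsection{Balls of Eisenstein polynomials}
For $k\geq0$ put
\[
P_k=\Big\{\sum_{i=0}^{n-1}a_ix^i\in O[x]:\ n\ord_E(a_i)+i\geq k\text{ for all }i\Big\}.
\]
Then $\Eis=x^n+(P_n\setminus P_{n+1})$. Let $\pi$ be a uniformizer of some $K$. The nonzero terms $a_i\pi^i$ have distinct valuations modulo $n$, so evaluation at $\pi$ identifies $P_0$ with $O_K$ and $P_k$ with $\m^k$. In particular $[P_k:P_{k+1}]=q$.

For $g\in\Eis$ and $k>n$, the \emph{ball} $g+P_k$ is contained in $\Eis$, and
\begin{equation}\label{volume}
\nu(g+P_k)=\frac{q^{\,n+1-k}}{q-1}.
\end{equation}
If $g(\pi)=0$ and $h\in\Eis$, then $h(\pi)=(h-g)(\pi)$, whence
\begin{equation}\label{ball}
h\in g+P_k\iff\ord_Kh(\pi)\geq k.
\end{equation}

\subsection{Proof of Theorem \ref{map}}
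We use Weierstrass preparation in the following form \cite[Theorem 7.3]{Washington}. If the reduction of $F\in O[[x]]$ modulo $\lambda$ vanishes to order exactly $n$ at $x=0$, then $F$ is uniquely a product of a unit of $O[[x]]$ and a monic polynomial congruent to $x^n$ modulo $\lambda$.

For $v\in V$, Lemma \ref{leading} shows that this applies to $\Phi_v-\zeta$. We define $g_v$ by
\begin{equation}\label{weier}
\Phi_v(x)-\zeta=\varepsilon_v(x)\,g_v(x),\qquad\varepsilon_v\in O[[x]]^*.
\end{equation}
The constant term $c_0-\lambda$ of the left side is a uniformizer of $O$, so $g_v\in\Eis$. A root $\pi$ of $g_v$ satisfies $\phi_\pi(v)=\zeta$, and Lemma \ref{kernel} gives (a).

Now fix any $g\in\Eis$, a root $\pi$ of $g$ in $K=K_g$, and an integer $k>n$. Since $\varepsilon_v(\pi)$ is a unit, \eqref{ball} and \eqref{weier} give, for $v\in V$,
\[
g_v\in g+P_k\iff\ord_K(\Phi_v(\pi)-\zeta)\geq k\iff\phi_\pi(v)\in\zeta U_k.
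\]
As $\zeta U_k\subseteq U_n\setminus U_{n+1}$, the last condition already forces $v\in V$, by \eqref{shell}. Therefore
\begin{equation}\label{key}
\{v\in V:g_v\in g+P_k\}=\phi_\pi^{-1}(\zeta U_k).
\end{equation}
The right side is open, so $v\mapsto g_v$ is continuous. By Lemma \ref{onto} some $v$ has $\phi_\pi(v)=\zeta$. This $v$ lies in \eqref{key} for all $k$, so $g_v=g$ and the map is surjective.

Since $\phi_\pi$ is a surjective homomorphism, the set \eqref{key} is one coset of the subgroup $\phi_\pi^{-1}(U_k)$. By \eqref{shell}, the set $V$ is a union of $(q-1)q^{k-n-1}$ such cosets. So \eqref{key} has measure $q^{n+1-k}/(q-1)$ in $V$, which is the value \eqref{volume}. Two probability measures on $\Eis$ that agree on all balls are equal. This proves (b). \qed

\subsection{From polynomials to fields}
The following is Serre's volume computation \cite{Serre}. For completeness we recall a proof, by a double count in the manner of Krasner.

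\begin{proposition}\label{serre}
The set $X_K=\{g\in\Eis:K_g\simeq_EK\}$ is open, and $\nu(X_K)=\mu(K)$.
\end{proposition}
\begin{proof}
Give $\Pi=\m\setminus\m^2$ the Haar measure, scaled to total measure $1$. Take $k>2d+n$ and consider the open set
\[
R=\{(g,\pi)\in\Eis\times\Pi:\ord_Kg(\pi)\geq k\}.
\]
By \eqref{ball}, its fibre over $\pi$ is the ball $h+P_k$ around the minimal polynomial $h$ of $\pi$. So $R$ has measure $q^{n+1-k}/(q-1)$.

For $(g,\pi)\in R$ we have $g'(\pi)\equiv h'(\pi)\pmod{\m^{k-1}}$, so $\ord_Kg'(\pi)=d$. By Hensel's lemma $g$ has a root in $\pi+\m^{k-d}$, and in particular $g\in X_K$. Conversely, each $g\in X_K$ has $|\Aut_E(K)|$ roots $\alpha$ in $K$, and Taylor expansion gives $\ord_Kg(\alpha+y)=d+\ord_Ky$ for $y\in\m^{d+1}$. So $X_K$ is the projection of $R$, and the fibre over $g\in X_K$ is the disjoint union of the discs $\alpha+\m^{k-d}$. Each disc has measure $q^{2+d-k}/(q-1)$. By Fubini's theorem,
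\[
\nu(X_K)\,|\Aut_E(K)|\,q^{2+d-k}=q^{n+1-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
By Theorem \ref{map}, the fields $K$ are, up to isomorphism, the fields $K_{g_v}$ with $v\in V$, and $U_\bullet(K_{g_v})\simeq M/\Z_p\,pv$. Theorem \ref{orbits} then shows that the jump set of the field exists, is unique, and is given by
\begin{equation}\label{same}
(I_{K_{g_v}},\beta_{K_{g_v}})=\filtord(pv).
\end{equation}
By \eqref{adm}, the right side runs through exactly the admissible jump sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
The set $X=\{g\in\Eis:(I_{K_g},\beta_{K_g})=(I,\beta)\}$ is the disjoint union of the open sets $X_K$ with $(I_K,\beta_K)=(I,\beta)$. So Proposition \ref{serre} gives the first equality.

By Theorem \ref{map}(b) and \eqref{same}, $\nu(X)$ is the measure of $\{v\in V:\filtord(pv)=(I,\beta)\}$. Multiplication by $p$ is an isomorphism of compact groups $M\to pM$. In view of \eqref{adm}, it carries the measure on $V$ to $\mu_{\mathrm{Haar}}$ on $pV$, and it carries this set onto $\filtord^{-1}(I,\beta)$. This is the second equality.
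\end{proof}

\end{document}
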